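\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\calM}{\mathcal{M}}

\title{Shilnikov Lemma for a critical manifold\\ by shooting from the midpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Shilnikov Lemma of Bolotin and Negrini, which describes
trajectories of small energy near a normally hyperbolic symplectic critical manifold of a
Hamiltonian system. A trajectory is parametrized by its midpoint. With the exponential of time
as the independent variable, each half of it solves a regular initial value problem on a short
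interval, and the boundary value problem becomes a small perturbation of three explicitly
solvable equations. Periodic orbits shadowing heteroclinic chains are then obtained without
generating functions.
\end{abstract}

\section{Introduction}

Let $(\calM,\omega,H)$ be a $C^\infty$ Hamiltonian system with vector field $\vbf$, where
$\omega(\vbf,\cdot)=-dH$, flow $\phi^t$, and energy levels $\Sigma_\mu=H^{-1}(\mu)$.
Let $M\subset\Sigma_0$ be a symplectic submanifold of dimension $2m$ and codimension $2k$
consisting of equilibria. As in \cite{BN}, we assume that the symplectic complement of $T_zM$
is the sum of two $k$-dimensional subspaces $E_z^\pm$ with
$$
D\vbf(z)|_{E_z^\pm}=\mp\lambda(z)I,\qquad \lambda(z)>0,\quad z\in M.
$$
Such manifolds arise from regularized double collisions in the 3 body problem \cite{BN3}.
Denote by $W^+(z)$ the stable and by $W^-(z)$ the unstable manifold of $z$. Their unions
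$W^\pm\subset\Sigma_0$ have dimension $2m+k$ and carry projections $\pi_\pm:W^\pm\to M$ with
fibers $W^\pm(z)$.

A heteroclinic orbit $\sigma$ with $\sigma(\pm\infty)=c_\pm\in M$ is {\it transverse} if
$$
T_aW^-(c_-)\cap T_aW^+=\R\vbf(a)
$$
at a point $a$ of $\sigma$. By a dimension count, $W^+$ and $W^-$ are then transverse in
$\Sigma_0$. Take a hypersurface $N\ni a$ transverse to $\vbf$. Near $a$, the set
$\Gamma=W^-\cap W^+\cap N$ is a $2m$-dimensional manifold with
$T_a\Gamma=T_aW^-\cap T_aW^+\cap T_aN$, and $\pi_-|_\Gamma$ is a local diffeomorphism. The map
\begin{equation}\label{eq:scat}
f=\pi_+\circ(\pi_-|_\Gamma)^{-1},\qquad f(c_-)=c_+,
\end{equation}
does not depend on $a$ and $N$. It is the {\it scattering map} of $\sigma$, see \cite{DLS}.
The orbit $\sigma$ also has limit directions, which can be computed in any chart:
$$
\vbf_\pm(\sigma)=\lim_{t\to\pm\infty}e^{\pm\lambda(c_\pm)t}(\sigma(t)-c_\pm)\in E^\pm_{c_\pm}.
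$$

\begin{defin}
Let $\sigma_i$, $i\in\Z/n\Z$, be transverse heteroclinic orbits going from $c_i$ to $c_{i+1}$,
with scattering maps $f_i$. The periodic chain $(\sigma_i)$ is nondegenerate if $1$ is not an
eigenvalue of $D(f_{n-1}\circ\cdots\circ f_0)(c_0)$. It is positive if
$\omega(\vbf_+(\sigma_{i-1}),\vbf_-(\sigma_i))>0$ for every $i$.
\end{defin}

\begin{thm}[Bolotin--Negrini]\label{thm:period}
Suppose the periodic chain $(\sigma_i)$ is positive and nondegenerate, and let
$C=\bigcup_i\overline{\sigma_i(\R)}$. For all small $\mu>0$ the level $\Sigma_\mu$ contains a
periodic orbit $\gamma_\mu$, smooth in $\mu$, such that:
\begin{itemize}
\item $d(\gamma_\mu(t),C)\le\const\,\sqrt\mu$ for all $t$.
\item $d(\gamma_\mu(t),C)\le\const\,\mu|\ln\mu|$ outside any fixed neighborhood of $M$.
\item The period differs from $\sum_{i=0}^{n-1}|\ln\mu|/\lambda(c_i)$ by a bounded quantity.
\end{itemize}
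\end{thm}

Changing the signs of $H$ and $\omega$ gives the corresponding statement for negative chains
and $\mu<0$.

Theorem \ref{thm:period} is Theorem 1.1 of \cite{BN}. It rests on the main result of that
paper, the fixed energy connection theorem \cite[Theorem 4.3]{BN}, which is
Theorem \ref{thm:connect} below. We give new proofs of both. The estimates in the connection
theorem are obtained for derivatives of every order. Two of its asymptotic formulas need a
correction, which is explained in Remark \ref{rem:correct}.

Boundary value problems for trajectories passing a saddle were introduced by Shilnikov
\cite{Sh} and developed by Deng \cite{Deng}. For a single equilibrium, shadowing of homoclinic
chains was studied in \cite{TS,BR} for generic real eigenvalues and in \cite{BM} for equal
ones. A weaker connection theorem for a critical manifold appeared in \cite{B06}. The theorem
of \cite{BN} was later applied to degenerate billiards \cite{B17}, and further shadowing
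results, also for complex eigenvalues, are in \cite{B21}. When $W^+(z)$ or $W^-(z)$ is a curve,
transition maps can also be studied by normal forms \cite{Du}.

The only proof of the connection theorem known to us is the original one. It linearizes the
flow on $W^\pm(z)$ by Sternberg's theorem and changes time. It then solves a fixed time problem
by a contraction in a space of curves, estimates derivatives by further integral equations,
adjusts the passage time to the energy, and solves one more system to return to the original
variables. Theorem \ref{thm:period} is deduced through generating functions and a discrete
variational problem.

The idea of the present proof is to start from the midpoint of the trajectory, which lies at a
distance of order $\eps=\sqrt\mu$ from $M$. In the variable $s=\eps e^{\lambda|t|}$, each half
of the trajectory satisfies, after scaling, an equation
$$
dZ/ds=F(Z,s,\eps/s),\qquad \eps\le s\le s_0,
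$$
with smooth $F$. The interval is short and $\eps/s\in[0,1]$. Hence the usual theorem on
dependence on initial data gives bounds which are uniform in $\mu$. The midpoint and the
passage time are then found together, by one application of the finite-dimensional inverse
function theorem. The same substitution replaces Sternberg's theorem.

Several ingredients are borrowed. The normal form (\ref{eq:normal}) is that of
\cite[Section 5]{BN}; only its construction is different. Parametrizations of invariant
manifolds which linearize the flow go back to Poincar\'e, see \cite{CFL}. Factoring out the
linear flow is part of Shilnikov's method. Taking a hyperbolic coordinate as the independent
variable is a familiar device in blow-up arguments, see e.g.\ \cite{DMS}, and a passage is cut
in the middle for planar saddles in \cite{Re}.

The connection theorem is formulated in section 2 and proved in section 3.
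Section 4 contains the proof of Theorem \ref{thm:period}.

\section{Local connection}

We need two standard facts, which are also the starting point of \cite{BN}.
First, by the symplectic neighborhood theorem \cite{MS}, near a small domain $V\Subset M$ there
are coordinates $z=(x,y)\in V\subset\R^{2m}$ and $q,p\in\R^k$ such that $M=\{q=p=0\}$,
$\omega=dy\wedge dx+dp\wedge dq$, and $E_z^+$, $E_z^-$ are the $q$-space and the $p$-space.
In any such coordinates,
\begin{gather}
H=-\lambda(z)\langle q,p\rangle+O_3(q,p),\label{eq:H}\\
\dot z=O_2(q,p),\qquad \dot q=-\lambda(z)q+O_2(q,p),\qquad
\dot p=\lambda(z)p+O_2(q,p).\label{eq:system}
\end{gather}
Here $O_j$ denotes a smooth function vanishing to order $j$ in the indicated variables.

Second, fix $V_0\Subset V$. By the stable manifold theorem for a manifold of equilibria
\cite{Fe}, for $z$ near $\overline V_0$ the local manifolds $W^\pm(z)$ have parametrizations
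\begin{align*}
\psi_+(z,q)&=(g_+(z,q),q,h_+(z,q))=(z,q,0)+O_2(q),\\
\psi_-(z,p)&=(g_-(z,p),h_-(z,p),p)=(z,0,p)+O_2(p),
\end{align*}
which are smooth in all the variables.

The data $Y=(z_0,q_+,p_-)$ determine two asymptotic trajectories
$$
\gamma_+(t)=\phi^t\psi_+(z_0,q_+),\quad t\ge0,\qquad
\gamma_-(t)=\phi^t\psi_-(z_0,p_-),\quad t\le0.
$$
We write $\lambda_0=\lambda(z_0)$ and set
\begin{equation}\label{eq:limits}
v_+=v_+(z_0,q_+)=\lim_{t\to+\infty}e^{\lambda_0t}q(t),\qquad
v_-=v_-(z_0,p_-)=\lim_{t\to-\infty}e^{-\lambda_0t}p(t),
\end{equation}
along $\gamma_+$ and $\gamma_-$ respectively. The limits exist by Proposition \ref{prop:chart}.

Let $B_r\subset\R^k$ be the closed ball of radius $r$. Fix $\kappa\in(0,1)$ and put
$$
Q_r=\{(q_+,p_-)\in B_r\times B_r:\ \langle q_+,p_-\rangle\le-\kappa r^2\}.
$$
A function of $Y\in V_0\times Q_r$ is called $O(\alpha)$ if the function and each of its
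derivatives with respect to $(z_0,q_+/r,p_-/r)$ are bounded by $\const\cdot\alpha$. The
constants may depend on the order of the derivative, but not on $r$ and $\mu$. For first
derivatives this is the weighted $C^1$ norm of \cite{BN}.

\begin{thm}[Fixed energy connection]\label{thm:connect}
There is $r_0>0$ such that the following holds for $0<r\le r_0$, $0<\mu\le r^3$ and
$Y\in V_0\times Q_r$.
\begin{itemize}
\item There is exactly one pair consisting of a number $T>0$ and a trajectory
$\gamma=(z,q,p):[-T,T]\to V\times B_r\times B_r$ on $\Sigma_\mu$ with
\begin{equation}\label{eq:BC}
z(0)=z_0,\qquad q(-T)=q_+,\qquad p(T)=p_-.
\end{equation}
It depends smoothly on $(Y,\mu)$.

\item With $\Delta=-\lambda_0\langle v_+,v_-\rangle$, we have
\begin{align}
T&=\frac{|\ln\mu|+\ln\Delta}{2\lambda_0}+O(\sqrt\mu),\label{eq:T}\\
(q(0),p(0))&=\sqrt{\mu/\Delta}\;(v_+,v_-)+O(\mu).\label{eq:mid}
\end{align}

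\item There are points $w_\pm=z_0+O(\mu|\ln\mu|)$ such that
\begin{equation}\label{eq:ends}
\begin{aligned}
z(-T)&=g_+(z_0,q_+)+O(\mu|\ln\mu|),\\
z(T)&=g_-(z_0,p_-)+O(\mu|\ln\mu|),\\
p(-T)&=h_+(w_+,q_+)-\frac{\mu p_-}{\lambda_0\langle q_+,p_-\rangle}+O(\mu),\\
q(T)&=h_-(w_-,p_-)-\frac{\mu q_+}{\lambda_0\langle q_+,p_-\rangle}+O(\mu).
\end{aligned}
\end{equation}

\item Uniformly in $t\in[-T,T]$,
\begin{equation}\label{eq:concat}
\gamma(t)=\gamma_+(t+T)+\gamma_-(t-T)-(z_0,0,0)+R,\qquad R=O(\sqrt\mu).
\end{equation}
Moreover $|R|\le\const\,\mu|\ln\mu|$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:correct}\rm
Two formulas differ from those in the arXiv version of \cite{BN}, and both changes are necessary.

There (\ref{eq:mid}) appears without the factor $\Delta^{-1/2}$. By (\ref{eq:H}), that would
give the energy $\mu\Delta+O(\mu^{3/2})$, where $\Delta$ is of order $r^2$, instead of $\mu$.

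Also, (\ref{eq:ends}) appears there with $z_0$ in place of $w_\pm$. This makes no difference if
$h_\pm$ do not depend on $z$. In general it adds an error $O(r^2\mu|\ln\mu|)$, which need not
be $O(\mu)$. For example, let $m=k=1$ and
$$
H=-e^{\bar y}q\bar p,\qquad \bar y=y-q^3,\quad \bar p=p-3xq^2.
$$
The variables $x,\bar y,q,\bar p$ are symplectic, so $\bar y$ is constant, $\dot x=H$, and
$h_+(z_0,q)=3x_0q^2$. On the connecting trajectory $\bar y=y_0-q(0)^3$, and
$$
p(-T)=h_+(z_0,q_+)-\mu e^{-\bar y}/q_+-3\mu Tq_+^2 .
$$
The last term has the order $r^2\mu|\ln\mu|$.
\end{rem}

\section{Proof of the local connection theorem}

\begin{prop}\label{prop:chart}
The limits (\ref{eq:limits}) exist and are smooth, with $v_+(z,q)=q+O_2(q)$ and
$v_-(z,p)=p+O_2(p)$. Define $\Psi_\pm$ by $\Psi_\pm(z,v_\pm(z,\cdot))=\psi_\pm(z,\cdot)$, and let
\begin{equation}\label{eq:Phi}
\Phi(w,u,v)=\Psi_+(w,u)+\Psi_-(w,v)-(w,0,0)=(w,u,v)+O_2(u,v).
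\end{equation}
In the coordinates $w,u,v$ near $\overline V_0$, system (\ref{eq:system}) becomes
\begin{equation}\label{eq:normal}
\dot w=G_1[u,v],\qquad \dot u=-\lambda(w)u+G_2[u,v],\qquad \dot v=\lambda(w)v+G_3[u,v],
\end{equation}
where $G_j$ are bilinear maps whose coefficients are smooth functions of $(w,u,v)$.
\end{prop}

\begin{proof}
On $W^+(z)$ we have $\dot q=-\lambda(z)q+G(z,q)[q,q]$ with a smooth family $G$ of bilinear maps.
The substitution $s=e^{-\lambda(z)t}$, $q=sa$ gives
$$
\lambda(z)\,da/ds=-G(z,sa)[a,a],\qquad a|_{s=1}=q_+.
$$
The right hand side is smooth for $0\le s\le1$ and is $O_2(a)$. So for small $q_+$ the solution
extends to $s=0$, and $v_+=a|_{s=0}=q_++O_2(q_+)$ is smooth in $(z,q_+)$. The same applies to
$v_-$. A shift of $t$ in (\ref{eq:limits}) shows that
\begin{equation}\label{eq:linear}
\phi^t\Psi_+(w,u)=\Psi_+(w,e^{-\lambda(w)t}u),\qquad
\phi^t\Psi_-(w,v)=\Psi_-(w,e^{\lambda(w)t}v).
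\end{equation}
Hence in the new coordinates the vector field equals $(0,-\lambda(w)u,\lambda(w)v)$ when $u=0$
and when $v=0$. Hadamard's lemma, applied in $u$ and then in $v$, gives (\ref{eq:normal}).
\end{proof}

Next we follow, in both directions, the trajectory with the initial condition
\begin{equation}\label{eq:start}
\gamma(0)=(z_0,\eps\xi,\eps\eta),\qquad z_0\in\overline V_0,\quad |(\xi,\eta)|\le K.
\end{equation}
For $t\ge0$ put
$$
s=\eps e^{\lambda_0t},\qquad \delta=\eps^2|\ln\eps^2|.
$$
In the next proposition the bound $O(\alpha)$ applies to a function and to each of its
derivatives with respect to $(z_0,\xi,\eta,\ln s)$, with constants independent of $\eps$ and $s$.

\begin{prop}\label{prop:half}
For every $K\ge1$ there is $s_0>0$ such that for $0<\eps\le s\le s_0$,
\begin{equation}\label{eq:rough}
\gamma(\pm t)=(z_0,0,0)+O(s),\qquad (q(-t),p(t))=s(\xi,\eta)+O(s^2).
\end{equation}
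Moreover, there are $\hat\xi=\xi+O(\eps)$ and $\hat\eta=\eta+O(\eps)$, independent of $s$, with
\begin{align}
\gamma(t)&=\Phi\big(z_0+O(\delta),\ \eps^2\xi/s+O(\eps^2),\ s\hat\eta+O(\delta)\big),
\label{eq:forward}\\
\gamma(-t)&=\Phi\big(z_0+O(\delta),\ s\hat\xi+O(\delta),\ \eps^2\eta/s+O(\eps^2)\big).
\label{eq:backward}
\end{align}
\end{prop}

\begin{proof}
Reversing time and exchanging $u$ with $v$ preserves the form of (\ref{eq:normal}), so it is
enough to treat $\gamma(t)=\Phi(w,u,v)$. Set
$$
w=z_0+\eps\zeta,\qquad u=\eps^2a/s,\qquad v=sb,\qquad \theta=\eps/s.
$$
Then $G_j[u,v]=\eps^2G_j[a,b]$, and $\lambda(w)=\lambda_0+\eps L\zeta$ with a smooth covector
$L=L(z_0,\eps\zeta)$. Since $d/dt=\lambda_0s\,d/ds$, system (\ref{eq:normal}) takes the form
\begin{equation}\label{eq:regular}
\begin{aligned}
\lambda_0\zeta'&=\theta\,G_1[a,b],\\
\lambda_0a'&=-\theta(L\zeta)a+G_2[a,b],\\
\lambda_0b'&=\theta(L\zeta)b+\theta^2G_3[a,b],
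\end{aligned}
\end{equation}
where the prime is $d/ds$. By (\ref{eq:Phi}), the vector $Z=(\zeta,a,b)$ has the initial value
$Z(\eps)=(0,\xi,\eta)+O(\eps)$.

The coefficients are smooth functions of $z_0$ and
$(w,u,v)=(z_0+s\theta\zeta,\,s\theta^2a,\,sb)$. Thus (\ref{eq:regular}) reads
$Z'=F(z_0,Z,s,\theta)$, where, for small $s_0$, the function $F$ is smooth on the compact set
$$
z_0\in\overline V_0,\qquad |Z|\le K+1,\qquad 0\le s\le s_0,\qquad 0\le\theta\le1.
$$
Since $F$ is bounded, after decreasing $s_0$ the solution stays in $|Z|\le K+1$ on $[\eps,s_0]$.
The derivatives of $F$ are bounded too, so Gronwall's inequality bounds the derivatives of $Z$
in $(z_0,\xi,\eta)$ uniformly in $\eps$. Derivatives involving $\ln s$ are then bounded by
the equation itself, because $s\theta'=-\theta$. Hence $Z=O(1)$ and $Z'=O(1)$.

It remains to integrate (\ref{eq:regular}). Note that $f'=O(\alpha(s))$ implies
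$f(s)-f(s_1)=O\big(s\alpha+|\int_{s_1}^s\alpha\,|\big)$ for fixed $s_1$; the term $s\alpha$
covers the derivatives involving $\ln s$. From $Z'=O(1)$ and $\zeta'=O(\eps/s)$ we get
$$
a=\xi+O(s),\qquad b=\eta+O(s),\qquad \zeta=O(\eps|\ln\eps|).
$$
With (\ref{eq:Phi}), this gives (\ref{eq:rough}) and the first two arguments in
(\ref{eq:forward}). The last equation in (\ref{eq:regular}) now yields
$$
b'=O(\delta/s+\eps^2/s^2)=O(\delta/s^2).
$$
Put $\hat\eta=b(s_0)$. The first of these bounds, integrated over $[\eps,s_0]$, gives
$\hat\eta=\eta+O(\eps)$. The second, integrated over $[s,s_0]$, gives
$b=\hat\eta+O(\delta/s)$, which completes (\ref{eq:forward}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connect}]
Take $\eps=\sqrt\mu$, so that $\delta=\mu|\ln\mu|$. Since $\mu\le r^3$, we have
$\eps\le r^{3/2}$, and $\delta\le r\eps$ for small $r$.

\medskip\noindent{\it Existence.}
We describe a pair $(T,\gamma)$ with $z(0)=z_0$ by the vector $X=(\xi,\eta,\tau)$, where
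$$
\gamma(0)=(z_0,\eps\xi,\eps\eta),\qquad \eps e^{\lambda_0T}=\rho=r\tau .
$$
If $X$ ranges over a compact subset of $\{\tau>0\}$ and $r$ is small, Proposition
\ref{prop:half} applies with $s=\rho$. By (\ref{eq:rough}) and (\ref{eq:H}), the conditions
(\ref{eq:BC}) and $H(\gamma(0))=\mu$ become
\begin{equation}\label{eq:three}
\tau\xi+O(r)=\frac{q_+}r,\qquad \tau\eta+O(r)=\frac{p_-}r,\qquad
-\lambda_0\langle\xi,\eta\rangle+O(\eps)=1.
\end{equation}
The map $X\mapsto(\tau\xi,\tau\eta,-\lambda_0\langle\xi,\eta\rangle)$ is a diffeomorphism of
$\{\langle\xi,\eta\rangle<0,\ \tau>0\}$ onto itself. So without the remainders,
(\ref{eq:three}) has the nondegenerate solution $X_0$ given by
$$
\tau_0=\frac{\sqrt{-\lambda_0\langle q_+,p_-\rangle}}{r},\qquad
(\xi_0,\eta_0)=\frac{(q_+,p_-)}{r\tau_0}.
$$
For $Y\in\overline V_0\times Q_r$, it ranges over a compact subset of this domain which does
not depend on $r$. The remainders are small together with their derivatives in $(X,z_0)$. By the
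inverse function theorem there is $d>0$, independent of $r,\mu,Y$, such that for small $r$
system (\ref{eq:three}) has exactly one solution with $|X-X_0|\le d$. This solution is smooth
in $(Y,\mu)$, and
\begin{equation}\label{eq:X}
X=X_0+O(r).
\end{equation}

By (\ref{eq:rough}), $\gamma$ stays within $\const\cdot r$ of $(z_0,0,0)$. Thus $z(t)\in V$,
and (\ref{eq:system}) gives $\frac d{dt}|q|^2=-2\lambda_0r^2+O(r^3)<0$ whenever $|q|=r$.
Hence $q(t)$ cannot leave $B_r$ as $t$ increases from $-T$ to $T$. Likewise $p(t)$ cannot
leave $B_r$ as $t$ decreases from $T$ to $-T$.

\medskip\noindent{\it Uniqueness.}
Let $(T,\gamma)$ be any pair as in the theorem. Apply (\ref{eq:rough}) with $K=1$ and with the
positive number $|(q(0),p(0))|\le\sqrt2\,r$ in the role of $\eps$. As long as $s\le s_0$,
$$
(q(-t),p(t))=e^{\lambda_0t}(q(0),p(0))+O(s^2),\qquad s=e^{\lambda_0t}|(q(0),p(0))|.
$$
For $t\le T$ the left hand side has norm at most $\sqrt2\,r$, so $s$ cannot reach $2r$.
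Setting $t=T$ and then using (\ref{eq:H}), we obtain, in the supremum norm,
$$
e^{\lambda_0T}(q(0),p(0))=(q_+,p_-)+O(r^2),\qquad
\mu e^{2\lambda_0T}=-\lambda_0\langle q_+,p_-\rangle+O(r^3).
$$
For the vector $X$ of this pair, this says that $\tau(\xi,\eta)=\tau_0(\xi_0,\eta_0)+O(r)$ and
$\tau^2=\tau_0^2+O(r)$. So $|X-X_0|\le d$, and $X$ is the solution found above.

\medskip\noindent{\it Asymptotics.}
By (\ref{eq:X}) and the chain rule, substituting $X=X(Y)$ into the estimates of Proposition
\ref{prop:half} gives estimates in the sense of section 2.

Take $s=\rho$ in (\ref{eq:backward}) and write $\gamma(-T)=\Phi(w_+,u,v)$.
Here $v=\mu\eta/\rho+O(\mu)$, so $O_2(v)=O(\mu^2/r^2)=O(\mu)$. Define $\tilde q$ by
$u=v_+(w_+,\tilde q)$. Then (\ref{eq:Phi}) gives
$$
\gamma(-T)=\psi_+(w_+,\tilde q)+(0,0,\mu\eta/\rho)+O(\mu).
$$
The $q$-component shows that $\tilde q=q_++O(\mu)$, so $\tilde q$ may be replaced by $q_+$ in
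this formula. By (\ref{eq:X}),
$$
\frac\eta\rho=\frac{\eta_0}{r\tau_0}+O(1)=-\frac{p_-}{\lambda_0\langle q_+,p_-\rangle}+O(1).
$$
This proves (\ref{eq:ends}) at $t=-T$. The case $t=T$ is symmetric.

We also have $\rho\hat\xi=u+O(\delta)=v_+(z_0,q_+)+O(\delta)$, and similarly for $\hat\eta$.
Since $\delta\le r\eps$,
\begin{equation}\label{eq:v}
(v_+,v_-)/\rho=(\hat\xi,\hat\eta)+O(\delta/r)=(\xi,\eta)+O(\eps).
\end{equation}
The last equation in (\ref{eq:three}) now gives $\Delta=\rho^2(1+O(\eps))$. As
$T=\lambda_0^{-1}\ln(\rho/\eps)$ and $(q(0),p(0))=\eps(\xi,\eta)$, we obtain (\ref{eq:T}) and
(\ref{eq:mid}).

Finally, let $0\le t\le T$, that is, $\eps\le s\le\rho$. By (\ref{eq:Phi}) and (\ref{eq:linear}),
$$
\gamma_+(t+T)+\gamma_-(t-T)-(z_0,0,0)
=\Phi\Big(z_0,\ \frac{\eps^2}s\,\frac{v_+}\rho,\ s\,\frac{v_-}\rho\Big).
$$
By (\ref{eq:v}), these arguments differ from those in (\ref{eq:forward}) by $O(\delta)$.
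Hence $R=O(\delta)$ as a function of $Y$ and $\ln s$. If $t$ is held fixed instead, then
$\ln s=\ln\eps+\lambda(z_0)t$, and each differentiation costs at most a factor
$\const\,|\ln\mu|$. This still leaves $R=O(\sqrt\mu)$. For $t\le0$ we use (\ref{eq:backward})
in the same way.
\end{proof}

\section{Shadowing periodic orbits}

In this section we prove Theorem \ref{thm:period} by matching the end points of local
connections.

Introduce the coordinates of section 2 near each $c_i$, and let $S_r=\partial B_r$.
For small $r$, the orbit $\sigma_{i-1}$ arrives at $c_i$ through a point
$a_i^+=\psi_+(c_i,q_i^0)$, and $\sigma_i$ departs through a point $a_i^-=\psi_-(c_i,p_i^0)$,
where $q_i^0,p_i^0\in S_r$. As $r\to0$, the vectors $q_i^0/r$ and $p_i^0/r$ tend to the unit
vectors along $\vbf_+(\sigma_{i-1})$ and $\vbf_-(\sigma_i)$. We have
$\omega((0,q,0),(0,0,p))=-\langle q,p\rangle$. Since the chain is positive, we can fix $\kappa$,
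and then a small $r$, so that $\langle q_i^0,p_i^0\rangle<-\kappa r^2$ for all $i$.
From now on constants may depend on $r$. As before, $\delta=\mu|\ln\mu|$.

For $Y_i=(z_i,q_i,p_i)\in M\times S_r\times S_r$ near $Y_i^0=(c_i,q_i^0,p_i^0)$, let
$A_i^\pm(Y_i,\mu)=\gamma(\mp T)$ be the end points of the connection in Theorem
\ref{thm:connect}. By (\ref{eq:ends}), they differ by $O(\delta)$, in the $C^1$ norm, from
$$
A_i^+(Y_i,0)=\psi_+(z_i,q_i),\qquad A_i^-(Y_i,0)=\psi_-(z_i,p_i).
$$

Near $a_i^+$ the hypersurface $N_i=\{|q|=r\}$ is transverse to $\vbf$. Since $dH\ne0$ and
$dH(\vbf)=0$ there, $H|_{N_i}$ has no critical points. So $N_i$ has a local chart $(H,\chi_i)$,
where $\chi_i$ takes values in $\R^{2m+2k-2}$. Let $P_i$ be the map which carries a neighborhood
of $a_i^-$ in $\calM$ to $N_{i+1}$ along trajectories close to $\sigma_i$. It preserves $H$.
Thus the local connections join into a periodic orbit on $\Sigma_\mu$ if
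\begin{equation}\label{eq:match}
\chi_{i+1}\big(P_i(A_i^-(Y_i,\mu))\big)=\chi_{i+1}\big(A_{i+1}^+(Y_{i+1},\mu)\big),
\qquad i\in\Z/n\Z.
\end{equation}
These are $n(2m+2k-2)$ equations in as many unknowns.

\begin{prop}
For $\mu=0$, the sequence $(Y_i^0)$ is a nondegenerate solution of (\ref{eq:match}).
\end{prop}

\begin{proof}
It is a solution because $P_i(a_i^-)=a_{i+1}^+$. Let $(z_i',q_i',p_i')$ solve the linearized
equations. The vectors $DP_i\,D\psi_-(z_i',p_i')$ and $D\psi_+(z_{i+1}',q_{i+1}')$ are tangent
to $N_{i+1}$, are annihilated by $dH$, and have the same image under $D\chi_{i+1}$. So they are
the same vector $e_i$. It is tangent to $W^-$, $W^+$ and $N_{i+1}$, hence to the manifold
$\Gamma$ in (\ref{eq:scat}), and
$$
D\pi_-e_i=z_i',\qquad D\pi_+e_i=z_{i+1}'.
$$
Therefore $z_{i+1}'=Df_i(c_i)z_i'$, and nondegeneracy of the chain gives $z_i'=0$ for all $i$.
Since $\pi_-|_\Gamma$ is a local diffeomorphism, $e_i=0$, and so $q_{i+1}'=0$. Finally,
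$D\psi_-(0,p_i')$ lies in $\ker DP_i=\R\vbf(a_i^-)$ and is tangent to $\{|p|=r\}$, which is
transverse to $\vbf$. Hence $p_i'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
By the inverse function theorem, for small $\mu>0$ system (\ref{eq:match}) has a locally unique
solution, with $|Y_i-Y_i^0|\le\const\,\delta$. It is nondegenerate, hence smooth in $\mu$.
Let $\gamma_\mu$ be the corresponding periodic orbit.

The arcs of $\gamma_\mu$ from $A_i^-$ to $A_{i+1}^+$ take bounded time, so they lie within
$\const\,\delta$ of $C$. By (\ref{eq:T}), the $i$-th local connection takes the time
$|\ln\mu|/\lambda(z_i)+O(1)=|\ln\mu|/\lambda(c_i)+O(1)$. This gives the period.

Consider the $i$-th local connection $\gamma$, and let $s=\sqrt\mu\,e^{\lambda(z_i)|t|}$.
By (\ref{eq:linear}), its asymptotic trajectories $\gamma_\pm$ fill the arcs
$\{\Psi_\pm(z_i,\beta v_\pm):0<\beta\le1\}$. These arcs depend smoothly on $Y_i$ and lie in $C$
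for $Y_i=Y_i^0$, so they are within $\const\,\delta$ of $C$. One of the two points
$\gamma_\pm(t\pm T)$ is within $\const\,\mu/s$ of $z_i$. By (\ref{eq:concat}) and the bound
$|R|\le\const\,\delta$,
$$
d(\gamma(t),C)\le\const\,(\mu/s+\delta).
$$
Since $s\ge\sqrt\mu$, this is at most $\const\,\sqrt\mu$. By (\ref{eq:rough}), $s$ is bounded
away from zero outside any fixed neighborhood of $M$, and there the distance is at most
$\const\,\mu|\ln\mu|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B06} S. Bolotin, Shadowing chains of collision orbits.
{\it Discrete Contin. Dyn. Syst.} {\bf 14} (2006), 235--260.

\bibitem{B17} S. Bolotin, Degenerate billiards in celestial mechanics.
{\it Regul. Chaotic Dyn.} {\bf 22} (2017), 27--53; arXiv:1612.08907.

\bibitem{B21} S. Bolotin, Shadowing homoclinic chains to a symplectic critical manifold.
{\it Anal. Theory Appl.} {\bf 37} (2021), 1--23.

\bibitem{BM} S. Bolotin and R. S. MacKay, Periodic and chaotic trajectories of the second
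species for the $n$-centre problem. {\it Celestial Mech. Dynam. Astronom.} {\bf 77} (2000), 49--75.

\bibitem{BN} S. Bolotin and P. Negrini, Shilnikov Lemma for a nondegenerate critical manifold
of a Hamiltonian system. {\it Regul. Chaotic Dyn.} {\bf 18} (2013), 774--800.
Statements and numbering are quoted from arXiv:1308.4604.

\bibitem{BN3} S. Bolotin and P. Negrini, Variational approach to second species periodic
solutions of Poincar\'e of the 3 body problem. {\it Discrete Contin. Dyn. Syst.} {\bf 33}
(2013), 1009--1032; arXiv:1104.2288.

\bibitem{BR} S. Bolotin and P. H. Rabinowitz, A variational construction of chaotic
trajectories for a reversible Hamiltonian system. {\it J. Differential Equations} {\bf 148}
(1998), 364--387.

\bibitem{CFL} X. Cabr\'e, E. Fontich and R. de la Llave, The parameterization method for
invariant manifolds III: overview and applications. {\it J. Differential Equations} {\bf 218}
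(2005), 444--515.

\bibitem{DLS} A. Delshams, R. de la Llave and T. M. Seara, Geometric properties of the
scattering map of a normally hyperbolic invariant manifold. {\it Adv. Math.} {\bf 217} (2008),
1096--1153.

\bibitem{DMS} P. De Maesschalck and S. Schecter, The entry-exit function and geometric singular
perturbation theory. arXiv:1511.01815.

\bibitem{Deng} B. Deng, The \v{S}il'nikov problem, exponential expansion, strong
$\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation.
{\it J. Differential Equations} {\bf 79} (1989), 189--231.

\bibitem{Du} N. Duignan, Normal forms for manifolds of normally hyperbolic singularities and
asymptotic properties of nearby transitions. arXiv:1908.05590.

\bibitem{Fe} N. Fenichel, Geometric singular perturbation theory for ordinary differential
equations. {\it J. Differential Equations} {\bf 31} (1979), 53--98.

\bibitem{MS} D. McDuff and D. Salamon, {\it Introduction to Symplectic Topology}, 2nd ed.
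Oxford University Press, 1998.

\bibitem{Re} M. Resman, Box dimension of a hyperbolic saddle loop. arXiv:1505.02404.

\bibitem{Sh} L. P. Shilnikov, On a Poincar\'e--Birkhoff problem.
{\it Math. USSR-Sb.} {\bf 3} (1967), 353--371.

\bibitem{TS} D. V. Turaev and L. P. Shilnikov, Hamiltonian systems with homoclinic saddle
curves. {\it Soviet Math. Dokl.} {\bf 39} (1989), 165--168.

\end{thebibliography}

\end{document}
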